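# Levin's Markov partition for the Feigenbaum map, via escape time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin constructed a scale-invariant curve landing at the critical point of the Feigenbaum map, and from it a scale-invariant Markov partition. We give a short proof of both theorems. The curve is obtained as the solution of γ(2t) = γ(t)/|α|, γ(1+s) = h(γ(s)), where h is the conjugated inverse branch of the map. The parameter is the escape time, and this makes the topology elementary. McMullen's density theorem, an input to the original proof, becomes a corollary. We also correct two side clauses of the original statements.

## 1. Introduction

### Setting

Fix an even integer r ≥ 2. Let g be the Feigenbaum map of criticality r, so that g(x) = αg(g(x/α)) and g(0) = 1. Put a = −α > 1, and let x₀ ∈ (0,1) be the zero of g.

Write z\* for the complex conjugate, σ(z) = −z\*, ℍ for the upper half-plane, Π = {0 < arg z < π/r}, and cl for closure. Let D be the group of order 2r generated by the reflections in the *mirrors* e^{iπj/r}ℝ, 0 ≤ j < r. *Conformal* means injective and holomorphic or antiholomorphic.

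We use the following classical facts, due to Epstein and Lascoux [EL], [E] (see also [B]). They are also the starting point of Levin's paper [L].

**(E1)** The map g extends to a proper holomorphic map g: Ω₀ → Ω = (ℂ∖ℝ) ∪ (−a, a²), where Ω₀ ⋐ Ω is a topological disc. It commutes with conjugation, is a function of zʳ, and has 0 as its only critical point.

**(E2)** The set ω = Ω₀ ∩ Π is a Jordan domain, which z ↦ g(z)\* maps bijectively onto ℍ. The inverse map h extends to a homeomorphism ℍ ∪ ℝ ∪ {∞} → cl ω. It sends

- [−a, 1] onto [0, ax₀], with h(−1/a) = 1, h(0) = x₀ and h(1) = 0;
- [1, a²] onto a segment of the ray arg z = π/r;
- the rest of ℝ ∪ {∞} into Π. We put c = h(∞).

**(E3)** The functional equation holds in the form h(aσz) = a·h(h(z)).

In particular,

$$h(c)=c/a,\qquad h(\omega)=\omega/a\subset\omega,\qquad 1/a<x_0<1 .$$

Let Uₙ = g⁻ⁿ(Ω), let J = ⋂Uₙ be the Julia set, and let J_∞ = ⋃_{n≥0} αⁿJ.

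### The theorems

**Theorem A.** *There is a unique simple unbounded curve L ⊂ Π terminating at 0 such that* **(1)** *aL = L and* **(2)** *L ∩ J = ∅. It is disjoint from J_∞ and has the following properties.*

**(3)** *L has no tangent at any point, and 1 < dim_H L < 2. The curve L ∪ {0} ∪ (−L) is a quasiconformal image of ℝ.*

**(4)** *c ∈ L. For n ≥ 0, let Lₙ be the arc of L from c/aⁿ to c/aⁿ⁺¹, and let L⁽ⁿ⁾ be the arc from ∞ to c/aⁿ, each including only its second endpoint. Then*

$$L^{(0)}\subset\Omega\setminus\Omega_0,\qquad L_n\subset U_{2^n}\setminus U_{2^{n+1}},\qquad c/a^n\in\partial U_{2^n},\qquad g^{2^n}(L_n)=(-1)^n(L^{(n)})^* .$$

**(5)** *Suppose the binary expansion of k ≥ 1 ends in a maximal block of b ≥ 1 ones followed by n zeros. Then gᵏ(L ∩ U_k) meets exactly one of the curves εL, where ε(z) = ±z or ±z\*. The intersection is εL⁽ⁿ⁾ if b is odd, and εL⁽ⁿ⁺¹⁾ if b is even. For k = 2ⁿ we have ε(z) = ±z\*.*

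The curves dL (d ∈ D) and the point 0 cut the plane into 2r sectors S_j (j mod 2r), where S_j contains the ray arg z = πj/r. The *pieces of depth n* are the components of g⁻ⁿ(S_j) for j ≠ 0, r. A piece R of depth n ≥ 1 is a bounded Jordan domain. Its *base points* x_R, x_R^∞ ∈ ∂R correspond under gⁿ to 0 and ∞.

**Theorem B.** *The pieces of depth at least 1 have the following properties.*

**(a)** *If R has depth n, then R/α is a piece of depth 2n. Also ∂R ∩ J_∞ = {x_R}.*

**(b)** *Two distinct pieces R, R′, with R′ at least as deep as R, are disjoint or nested. The set ∂R ∩ ∂R′ is one of the following:*

- *(i) empty;*
- *(ii) a nontrivial arc containing x_{R′}^∞;*
- *(iii) {x_R} = {x_{R′}}, and then R ∩ R′ = ∅;*
- *(iv) only when r ≥ 4: {x_{R′}^∞} or {x_{R′}, x_{R′}^∞}.*

**(c)** *The closed pieces and the mirrors cover a neighbourhood of 0. If pieces of depth 0 are admitted, the mirror ℝ suffices.*

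**(d)** *Each piece G of depth one has a neighbourhood V(G) ⊃ cl G with the following property. For every piece R there is a least n ≥ 0 such that gⁿ(R) = G/αᵏ for some G of depth one and some k ≥ 0. For this n, the map gⁿ|R extends to a univalent map onto V(G)/αᵏ. Moreover, there are C > 0 and λ < 1 such that diam R_m ≤ Cλᵐ diam R₁ whenever R_m ⊊ … ⊊ R₁.*

### Previous work and what is new

These are Theorems A and B of Levin [L], and his is the only proof I know. (His Theorem C consists of applications of them and is not treated here.) He defines an arc of L as the limit set of an iterated function system, builds an invariant neighbourhood for the system, shows that the limit set is a dendrite, and then excludes branch points. For the dimension he constructs a conformal measure. For uniqueness, for A(5), and hence for the Markov property, he uses McMullen's theorem [M] that J_∞ is dense.

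The new proof constructs a *parametrization* of L first. This has the following effects.

- Existence is one application of Banach's fixed point theorem, and L is simple because the parameter is the escape time.
- Uniqueness is an induction on dyadic rationals, and A(5) and B(b) reduce to comparing two sequences of symbols. McMullen's theorem is not used; for this map it is deduced in §6.
- The metric properties come from one lemma on affine maps of intervals, with no conformal measure.

**Two corrections.** The arXiv version of [L] gives εL⁽ⁿ⁾ in A(5) for every k. The computation in §3 shows that this fails exactly when b is even, for example for k = 3. It also omits case (iv) of B(b), although for r ≥ 4 the boundaries of the pieces h(S₁) and h(S₃) meet exactly in {x₀, c}. Separately, B(c) is printed there with the angles 2πj/r. That version requires the pieces of depth 0, and our statement covers both readings.

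**Borrowed ideas.** From [L] I take the compact set X of §2, the three maps in Lemma 4, the blow-up argument for tangents, the pair of contractions in B(c), and the outline of B(d). No result of [L] is assumed. Rays organized into a tree by escape time appear, for Siegel renormalization, in Dudko–Lyubich [DL]. The coding in §3 is a geometric coding tree in the sense of Przytycki, and Lemma 4 is a form of Sullivan's conformal elevator.

Besides the Schwarz–Pick lemma and Koebe's theorem, we use three standard results, all only in §4.

- [A] A Jordan curve through ∞ is a quasiconformal image of ℝ if the diameter of every bounded subarc is at most a constant times the distance between its endpoints.
- [GV] A quasiconformal image of ℝ has Hausdorff dimension less than 2.
- [F, Prop. 9.7] Suppose finitely many contractions φ_j of a compact plane set into itself have disjoint images and satisfy |φ_j(z) − φ_j(w)| ≥ β_j|z − w| with β_j > 0. Then the set has dimension at least the root s of Σβ_jˢ = 1.

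## 2. The curve

We first record that

$$g^{2n}(z/\alpha)=g^n(z)/\alpha\qquad(z\in U_n),\tag{1}$$

the left side being defined. For n = 1 and z ∈ ω this is (E3). It extends to Ω₀ by symmetry and the properness of g², and to all n by induction.

**Lemma 1.** *The set J_∞ is invariant under D and under z ↦ a^{±1}z. For z ∈ Ω₀, we have z ∈ J_∞ if and only if g(z) ∈ J_∞. The mirrors and ∂ω∖{c} lie in J_∞.*

*Proof.* The set J is D-invariant, and J/α ⊂ J by (1). So z ∈ J_∞ if and only if z/αⁿ ∈ J for all large n. Since g^{2ⁿ}(z/αⁿ) = g(z)/αⁿ, the first two claims follow. As [−1,1] ⊂ J, we have ℝ ⊂ J_∞. Near 0 the map g is real on the mirrors, so they lie in J_∞ too.

Given x ∈ ℝ, choose n with |x| ≤ aⁿ, and let w ∈ ℍ tend to x in the identity g^{2ⁿ}(h(w)/αⁿ) = w\*/αⁿ. By properness, g^{2ⁿ} maps h(x)/αⁿ to x/αⁿ ∈ J. Hence h(x) ∈ J_∞. ∎

**Lemma 2.** *There is a continuous map γ: (0,∞) → Π with γ(1) = c, γ(0,1] ∩ ω = ∅, and*

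$$\gamma(2t)=\gamma(t)/a\quad(t>0),\qquad \gamma(1+s)=h(\gamma(s))\quad(0<s\le1).\tag{2}$$

*Proof.* By (E2), E = Π ∖ cl ω is a Jordan domain in the sphere. Its closure contains c and ∞ and meets ℝ in [ax₀, ∞). Hence X = h(cl E) is a path-connected compact subset of ℍ containing c/a and c. Since h(ω) = ω/a ⊂ ω, we have a·h(E) ⊂ E and aE ⊂ E. Thus aⁿX ⊂ cl E for n ≥ 1.

Consider the continuous maps γ: (0,∞) → ℍ with γ(2t) = γ(t)/a, γ(1) = c and γ[1,2] ⊂ X. They form a nonempty complete metric space under the supremum of the hyperbolic distance. Each satisfies γ(0,1] ⊂ cl E, and γ(s) → ∞ as s → 0.

Define Φγ(1+s) = h(γ(s)) for 0 < s ≤ 1, and extend Φγ by the scaling rule. Since h(∞) = c and h(c) = c/a, the map Φγ is continuous and lies in the same space.

Choose a half-disc H′ ⊂ ℍ containing ω ∪ X. The map h: ℍ → H′ does not increase hyperbolic distances, and the inclusion H′ → ℍ contracts them uniformly on the compact set X. So Φ is a contraction. Its fixed point satisfies (2), and takes values in Π because γ(1,2] ⊂ ω. ∎

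Put L = γ(0,∞). Then aL = L, and L runs from ∞ to 0.

### Escape time: simplicity, A(2) and A(4)

By (1) and (2),

$$g^{2^n}\gamma(2^n+s)=(-1)^n\gamma(s)^*\qquad(0<s\le 2^n).\tag{3}$$

Let v(k) be the exponent of 2 in k ≥ 1. Apply (3) to the binary digits of k in decreasing order. Since g is even and real, we get

$$g^k\gamma(k+s)=\varepsilon_k\gamma(s)\quad(0<s\le1),\qquad \varepsilon_k(z)=(-1)^{v(k)}z\ \text{ or }\ (-1)^{v(k)}z^* .\tag{4}$$

Put ε₀ = id. Since γ(0,1] ⊂ Ω∖Ω₀, it follows that γ(k, k+1] ⊂ U_k∖U_{k+1} for all k ≥ 0. That is,

$$\gamma(t)\in U_k\iff t>k.\tag{5}$$

Suppose γ(s) = γ(t) with s < t. Then γ(2ⁿs) = γ(2ⁿt), and for large n an integer separates 2ⁿs from 2ⁿt. This contradicts (5), so L is simple.

By (5), L misses J, and by scaling it misses J_∞. Since Lₙ = γ(2ⁿ, 2ⁿ⁺¹] and L⁽ⁿ⁾ = γ(0, 2ⁿ], A(4) follows from (3) and (5).

### Uniqueness

Put χ = a·h. By (2),

$$a\gamma(t)=\gamma\big(\tfrac t2\big),\qquad \chi(\gamma(t))=\gamma\big(\tfrac{1+t}2\big)\qquad(0<t\le1).\tag{6}$$

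Call a path p: [0,1) → ℂ∖J_∞ *good* if it starts at c and is unbounded. It starts inside aω = χ(ℍ), and by Lemma 1 it first leaves this domain at ac = χ(∞). So, by Lemma 1 again, p consists of χ(p′) followed by ap″, where p′ and p″ are good.

By (6) and induction on n, every good path contains γ(j/2ⁿ) for 1 ≤ j ≤ 2ⁿ. Applying this to p′, we see that the compact initial part of p, from c to ac, contains γ[½, 1].

Now let l be another curve as in Theorem A. It misses J_∞ by scaling, so it leaves ω through c and continues as a good path. Being simple, its subarc from c to ac equals γ[½, 1]. By scaling, L is a subcurve of l. Since L already runs from ∞ to 0, we get l = L.

## 3. Addresses, and proof of A(5)

Let D⁺ = {d ∈ D : dΠ ⊂ ℍ}. This set has r elements, including id and σ. An *address* is a sequence **d** = (d₀, d₁, …) with d₀ ∈ D and dᵢ ∈ D⁺ for i ≥ 1. Its *ray* is

$$\gamma_{\mathbf d}(k+s)=d_0\,h\,d_1\,h\cdots h\,d_k\,\gamma(s)\qquad(k\ge0,\ 0<s\le1).$$

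Rays are continuous because h(∞) = γ(1). They miss J_∞ by Lemma 1.

**Lemma 3.** *We have γ_**d**(t) = γ_**e**(t′) if and only if t = t′ and dᵢ = eᵢ for all i < t.*

*Proof.* We recover k, s and d₀, …, d_k from the point z = γ_**d**(k+s). The letter d₀ is determined by d₀⁻¹z ∈ Π. If d₀⁻¹z ∉ ω, then k = 0, and s is determined because γ is injective. Otherwise k ≥ 1; apply h⁻¹ and repeat. ∎

For k ≥ 0 and s > 0, put γ_k(s) = ε_k⁻¹gᵏγ(k+s). This curve equals γ on (0,1]. It misses the mirrors by Lemma 1, so it stays in Π.

By (5), γ_k(1+s) ∈ ω. The image of this point under g is (−1)^{v(k+1)}γ_{k+1}(s), up to conjugation. Therefore

$$\gamma_k(1+s)=h\big(\sigma^{v(k+1)}\gamma_{k+1}(s)\big)\qquad(s>0).$$

So **γ_k is the ray with address (id, σ^{v(k+1)}, σ^{v(k+2)}, …)**. This includes γ₀ = γ.

By Lemma 3, γ_k meets L exactly in γ(0,m], where m is the least i ≥ 1 with v(k+i) ≢ v(i) mod 2. Let n and b be as in A(5).

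- If 0 < i < 2ⁿ⁺¹ and i ≠ 2ⁿ, then v(k+i) = v(i).
- If i = 2ⁿ, then v(k+i) − v(i) = b.
- If i = 2ⁿ⁺¹, then v(k+i) − v(i) = −1.

Thus m = 2ⁿ for odd b, and m = 2ⁿ⁺¹ for even b. Since gᵏ(L ∩ U_k) = ε_kγ_k(0,∞) ⊂ ε_kΠ, this proves A(5); its last sentence follows from (3).

## 4. Proof of A(3)

Say that an affine map ℓ is *realized* on an interval Q if γ∘ℓ = φ∘γ on Q for some conformal map φ of ℍ into itself. The maps t ↦ 2ⁿt (n ∈ ℤ) are realized everywhere. By (6) and composition,

$$t\mapsto (j+t)/2^n\ \text{ is realized on }(0,1]\qquad(0\le j<2^n).\tag{7}$$

Put K = [½, 2].

**Lemma 4.** *There is δ > 0 such that every nondegenerate closed interval Q ⊂ K equals ℓ(Q′), where Q′ ⊂ K has length at least δ and ℓ is realized on Q′.*

*Proof.* The maps 1 + t/2, 1 + t/4 and (3+t)/4 are realized on K by h(az), h(a²z) and χ∘χ respectively. For the first two, use (2). For the third, use (6) when t ≤ 1. When t = 1+s, (E3) gives χχh(γ(s)) = h(a²γ(s)) = γ(1 + s/4).

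The images of the interior of K under these maps are (5/4, 2), (9/8, 3/2) and (7/8, 5/4). Add the three maps divided by 2, and the third multiplied by 2. We obtain seven realized maps, of slope at most ½, whose open images cover K.

Let δ be a Lebesgue number of this cover. An interval in K shorter than δ is the image, under one of the seven maps, of an interval in K at least twice as long. Repeat until the length is at least δ. ∎

Write ≍ for equality up to uniformly bounded factors. By Koebe's theorem, all conformal maps φ of ℍ satisfy

$$|\varphi(z)-\varphi(w)|\asymp|\varphi'(c)|\,|z-w|\qquad(z,w\in\gamma(K)).\tag{8}$$

It follows that

$$\operatorname{diam}\gamma[s,t]\asymp|\gamma(s)-\gamma(t)|\asymp\big|\gamma(\tfrac{s+t}2)-\gamma(t)\big|\qquad([s,t]\subset K).\tag{9}$$

Indeed, this holds for t − s ≥ δ by injectivity and compactness, and then in general by Lemma 4 and (8).

**Quasicircle.** We claim that diam γ[s,t] ≤ M|γ(s) − γ(t)| for a constant M and all s < t. By scaling, assume s ∈ [½, 1]. For t ≤ 2, use (9). For t > 2, note that γ[½, ∞) is bounded and that γ[½, 1] has positive distance from γ[2, ∞).

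Letting t → ∞ gives diam γ[s, ∞) ≤ M|γ(s)|. Also |z + w| ≥ max(|z|, |w|) for z, w ∈ Π. So L ∪ {0} ∪ (−L) satisfies the criterion of [A] with constant 2M. By [GV], dim_H L < 2.

**No tangent.** Suppose L has a tangent at γ(s); we may take s ∈ [½, 1]. Apply Lemma 4 to [s, s + 1/n], obtaining intervals Q′ₙ and conformal maps φₙ. By Koebe's theorem, along a subsequence the maps (φₙ − γ(s))/|φₙ′(c)| converge to a conformal map F: ℍ → ℂ, and Q′ₙ converges to an interval Q′ of length at least δ.

Because of the tangent, Fγ(Q′) lies in a line, which we may take to be ℝ. By (7) and scaling, some affine map of (0,2] into Q′ is realized. After precomposing F, we may therefore assume that N = Fγ(0,2) is a real interval. It is open and contains F(c).

The map FχF⁻¹ is real-analytic on N. By (6) it is real on Fγ(0,1), hence on all of N. It also fixes F(c). So χγ(1+u) ∈ γ(0,2) for small u > 0. But (E3) gives

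$$\chi\gamma(1+u)=h(a\sigma\gamma(u))\in h(\sigma\Pi),$$

whereas γ(0,1] misses h(ℍ) and γ(1,2) ⊂ h(Π). This is a contradiction.

**Dimension greater than 1.** The arc I = γ[½, 1] has no tangents, so it has infinite length. For 2ⁿ⁻¹ ≤ j < 2ⁿ, let φ_j realize the map (7), and put b_j = |γ(j/2ⁿ) − γ((j+1)/2ⁿ)|.

The arcs φ_j(I) = γ[(j+½)/2ⁿ, (j+1)/2ⁿ] are disjoint subarcs of I. By (8) and (9), |φ_j(z) − φ_j(w)| ≍ b_j|z − w| on I. As n → ∞, we have max b_j → 0 and Σb_j → ∞. So for large n the φ_j are contractions of I whose lower Lipschitz constants have sum greater than 1. By [F], dim_H I > 1.

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

The preimage of ℂ∖ℝ under g is the union of the domains dω, d ∈ D. Hence the pieces of depth n ≥ 1 are exactly the sets

$$R=\varphi(S_j),\qquad \varphi=d_0h\,d_1h\cdots d_{n-1}h,\qquad 0<j<r,$$

with d₀ ∈ D and the other dᵢ ∈ D⁺. The map φ is a homeomorphism of ℍ ∪ ℝ ∪ {∞} onto its image. So R is a bounded Jordan domain, with x_R = φ(0) and x_R^∞ = φ(∞).

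By §3, ∂R∖{x_R} is the union of two *sides* γ_**d**[n, ∞), each running from x_R^∞ to x_R. Their addresses both begin with d₀, …, d_{n−1}, and they differ at index n.

### Part (a)

By (1), g²ⁿ maps R/α homeomorphically onto gⁿ(R)/α, which is a piece of depth 0. So R/α is a piece of depth 2n. The sides of R miss J_∞, while x_R ∈ J.

### Part (b)

For k ≥ 1 the point gᵏ(0) is real. It is nonzero, because g^{2ⁿ}(0) = α⁻ⁿ shows that 0 is not periodic. The curve γ_k ⊂ Π follows L, leaves it once and for all, and lands at |gᵏ(0)| ∈ S₀. Hence it lies in cl S₀.

So all forward images of the curves dL lie in cl S₀ ∪ cl S_r. Therefore no piece meets any dL.

Let R and R′ have depths n ≤ n′. If they meet, then the piece gⁿ(R′) meets the sector gⁿ(R) but not its boundary. So it lies in that sector, and R′ ⊂ R.

The intersection of the boundaries is read off from (a) and Lemma 3.

*Case n = n′.* The pieces are disjoint. If their words d₀, …, d_{n−1} differ, then their sides are disjoint, which gives (i) or (iii). If the words agree, then ∂R ∩ ∂R′ = φ(∂S_j ∩ ∂S_{j′}), with boundaries taken in the sphere. This is an arc joining the two base points if |j − j′| = 1. Otherwise r ≥ 4, and it is the pair of base points.

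*Case n < n′.* Here x_R ≠ x_{R′}, since 0 is not periodic. At most one side of R meets ∂R′, because the two sides differ at index n < n′. Suppose one does, with address **d**. Then it passes through x_{R′}^∞.

If **d** agrees at index n′ with the address **e** of a side of R′, the intersection is the arc γ_**d**[n′, m], where m > n′ is the first index at which **d** and **e** differ. This always happens when r = 2, since then D⁺ has only two elements. Otherwise the intersection is {x_{R′}^∞}.

### Part (c)

Let Σ = S₀ ∩ Π be the region between the positive real axis and L. We first show that

$$\Sigma\cap h(\Sigma)\subset\omega/a.\tag{10}$$

The crosscut γ(0,1) divides E = Π ∖ cl ω into two domains, one of which is Σ ∩ E. The connected set h(Σ ∩ E) misses L, because

$$L\cap\omega=h\gamma(0,1]\cup\gamma(2,\infty)\quad\text{and}\quad\gamma(2,\infty)\subset\omega/a=h(\omega).$$

It accumulates at h(ax₀), which lies on the ray arg z = π/r. So it lies in S₁. The open set Σ ∩ h(Σ) is therefore contained in h(cl ω) = (cl ω)/a, which gives (10).

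Let Z be the set of points of ℍ lying in no closed piece of depth ≥ 0. Then Z ⊂ Σ ∪ σΣ. Also aZ ⊂ Z by (a) and symmetry, and for w ∈ ℍ, h(w) ∈ Z implies w ∈ Z. Put Z′ = Z ∩ (ω/a). By (10), Z ∩ h(Σ) ⊂ Z′.

By (E3), any z ∈ Z′ can be written as

$$z=h(w)/a=h\big(h(\sigma w/a)\big),\qquad w\in\mathbb H .$$

The points h(w), h(σw/a) and w all lie in Z. One of w and σw/a lies in Σ, so one of h(w) and h(σw/a) lies in Z′. Thus

$$Z'\subset (Z'/a)\cup h(Z').\tag{11}$$

Let T = (−1/a, 1) and V = (ℂ∖ℝ) ∪ T. The map z ↦ z/a and the map h, extended by reflection, send V into a proper subset of V and send T into T. So both strictly decrease the hyperbolic distance in V from any nonreal point to T.

The set cl Z′ is compact in V, because (cl ω)/a meets ℝ in [0, x₀]. If Z′ were nonempty, then by (11) a point of cl Z′ farthest from T would be the image of a point of cl Z′ that is farther still. Hence Z′ = ∅.

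By symmetry, ℝ and the closed pieces of depth ≥ 0 cover Ω₀/a. This set is a neighbourhood of both 0 and g²(0) = −1/a. If z is near 0 and on no mirror, then g²(z) = g(αz)/α is a nonreal point of Ω₀/a. So z lies in a closed piece of depth at least 2.

### Part (d)

We need the usual period-doubling combinatorics:

$$|g^m(0)|\le a^{-k}\ \Longrightarrow\ 2^k\mid m.\tag{12}$$

To prove it, note first that g(1/a) > 1/a. Otherwise g fixes some y/a ∈ (0, 1/a], and (1) gives g(y) = −y. This is impossible, since g > 0 on [0, 1/a] and g ≥ −1/a on [0,1]. Now g²ⁱ(0) = gⁱ(0)/α, so g²ⁱ⁺¹(0) ≥ g(1/a) > 1/a, and (12) follows by induction on k.

Let G be a piece of depth one. Its closure can meet ℝ only at x_G, and only if x_G = ±x₀. Put V(G) = (ℂ∖ℝ) ∪ T_G, where T_G = (−1, 1) if x_G = x₀, and T_G = (−1, −1/a) otherwise.

Some iterate of R has depth one, so the least n in (d) exists. Let W be the component of g⁻ⁿ(V(G)/αᵏ) containing R. The map gⁿ: W → V(G)/αᵏ is proper, with simply connected image. It is therefore univalent unless 0 ∈ gⁿ⁻ᵐ(W) for some 1 ≤ m ≤ n.

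Suppose such an m exists. Then gᵐ(0) ∈ T_G/αᵏ. By (12), m = 2ᵏp with gᵖ(0) ∈ T_G. The orbit of 0 lies in [−1/a, 1], so x_G = x₀. Hence G is some h(S_j) or its conjugate.

Let W′ be the component of g⁻ᵖ(V(G)) containing 0. By (1), gᵐ maps W′/αᵏ properly onto V(G)/αᵏ. So W′/αᵏ is a whole component of the preimage, and it contains gⁿ⁻ᵐ(W). Consequently the set P = αᵏg^{n−2ᵏ}(R) lies in gᵖ⁻¹(W′) ⊂ Ω₀, and g(P) = G. By (E3), for some d ∈ D,

$$P=d\,h\,h(S_j)=d\,h(S_{r-j})/a .$$

Thus g^{n−2ᵏ}(R) = G′/αᵏ⁺¹ with G′ of depth one. This contradicts the minimality of n and proves univalence.

Finally, the image under φ of the ray arg z = πj/r cuts the piece R = φ(S_j) into two *halves*. A piece R′ ⊊ R is deeper than R. It misses this cut, because all iterates of the cut beyond the depth of R are real where defined. So R′ lies in one half.

There are finitely many pieces G of depth one. By the univalent extension and Koebe's theorem, area R ≍ (diam R)², and each half of R has area at least η·area R for a fixed η ∈ (0,1). Hence area R_m ≤ (1−η)ᵐ⁻¹ area R₁, and we may take λ = (1−η)^{1/2}. ∎

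## 6. Density as a consequence

**Corollary** (McMullen [M], for this map). *The set J_∞ is dense in ℂ.*

*Proof.* By Baire's theorem, it suffices to approximate a point z ∉ J_∞ that lies on none of the countably many curves αᵐ∂R.

Suppose z/αᵐ ∈ Uₙ. For large k, the point g^{2ᵏn}(z/αᵐ⁺ᵏ) = gⁿ(z/αᵐ)/αᵏ is close to 0 and lies on no mirror. By B(c), z/αᵐ⁺ᵏ lies in a piece of depth greater than 2ᵏn.

Start with m = n = 0 and repeat. By B(a) and B(b), we obtain a strictly decreasing sequence of rescaled pieces containing z. Any finitely many of them rescale simultaneously to pieces, so their diameters tend to 0 by B(d). Each has a point of J_∞ on its boundary. ∎
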